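\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[lemma]{Remarks}
\newcommand{\PP}{\mathbb P}
\newcommand{\PD}{\check{\mathbb P}}
\newcommand{\bS}{\mathbf S}
\newcommand{\Snd}{\mathbf S^{nd}}
\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hilb}{\mathbf{Hilb}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\title{Flatness of the tangent flags of complete quadrics\\
by a monomial basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Vainsencher's theorem that the
tangent flags of smooth quadrics extend to a flat family over the
variety of complete quadrics. Near every point of the base, the family
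of Gauss graphs has a coordinate ring that is a free module with an
explicit basis of monomials. We also write global equations for this
family in every dimension.
\end{abstract}

\section*{Introduction}

We work over a field $k$ of characteristic $\ne2$, so that quadrics in
$\PP^n$ are given by symmetric matrices. Denote by $\bF$ the variety of
complete flags of $\PP^n$, and by $\bS\supset\Snd$ the varieties of
complete and of nondegenerate quadrics. Sending a quadric to its scheme
of tangent flags gives a morphism $\varphi_0:\Snd\to\Hilb(\bF)$.

\begin{theorem}[Vainsencher]
There is a morphism $\varphi:\bS\to\Hilb(\bF)$ whose restriction to
$\Snd$ is $\varphi_0$.
\end{theorem}

The question is Kleiman's ([K], p.~362), and the only earlier proof
known to us is the original one in [V]. It computes the Hilbert
polynomials of the general fibre and of one special fibre, the latter
by means of a Gr\"obner basis and a primary decomposition. Flatness is
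then spread over a Semple--Tyrrell--Laksov chart by a torus action, and
over $\bS$ by scheme-theoretic closures and the uniqueness of the
closed orbit.

From [V] we keep the reduction to graphs of Gauss maps (\S1) and the
form of the local equations. The steps just listed are replaced by one
observation: on the ring of binomial equations, multiplication by the
incidence form $\sum x_iy_i$ is split injective, because its composite
with an obvious operator is unitriangular (\S2). This holds over any
domain, so it applies at each point of $\bS$ once the quadric has been
diagonalized there (\S3). No Hilbert polynomials, orbits or structure
theorems for $\bS$ are needed. We use only the definition of $\bS$ and
the existence of the Hilbert scheme.

The two auxiliary lemmas are classical in substance, and are proved in
full. Lemma~\ref{basis} is the straightening law for $2\times2$ minors,
with parameters; its leading monomials generate the chain ideal of
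[CS]. Lemma~\ref{smith} is the symmetric Smith normal form, which
underlies the charts of Semple and Tyrrell (cf.\ [L], [TK]). The
operator in Lemma~\ref{free} imitates the Laplacian in the theory of
harmonic polynomials. Thaddeus ([T], \S10) and Brion ([B], \S2)
realized $\bS$ in $\Hilb(\PP^n\times\PD^n)$ by degenerating the graph of
the polarity on all of $\PP^n$. The Gauss graph is a divisor on that
graph. We do not use their results.

Finally, \S5 supplies the global equations in higher dimension asked
for in [V], 7.1(iii).

\section{Tangent flags and the Gauss map}

Let the row vectors $x$ and $y$, of length $n+1$, be coordinates on
$\PP^n$ and on its dual $\PD^n$. The equation $x\cdot y=0$ defines the
variety $\bF_{0,n-1}$ of incident pairs (point, hyperplane). The
projection $\pi:\bF\to\bF_{0,n-1}$ is a flag bundle, hence flat.

For an invertible symmetric matrix $a$ over a $k$-algebra, let
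$\Gamma_a$ be defined by
\begin{equation}\label{gauss}
x\cdot y\quad\text{and the $2\times2$ minors of}\quad
\begin{bmatrix}xa\\ y\end{bmatrix}.
\end{equation}
The minors cut out the graph of $x\mapsto xa$, and on this graph
$x\cdot y=0$ is the equation of the quadric. Thus $\Gamma_a$ is the
graph of the Gauss map. The scheme of tangent flags is
$\pi^{-1}\Gamma_a$, and $\varphi_0$ classifies this family.

For $g$ invertible, the change of coordinates
\begin{equation}\label{change}
x'=xg^{-1},\qquad y'=yg^t
\end{equation}
preserves $x\cdot y$ and carries $\Gamma_a$ to $\Gamma_{gag^t}$.

\section{A basis of monomials}

Let $R$ be a domain, and let
$\lambda_1\mid\lambda_2\mid\dots\mid\lambda_{n+1}$ be nonzero elements
of $R$, each dividing the next. Put
\begin{equation}\label{ring}
A=R[x,y]\Big/\Big\langle\,
x_iy_j-\frac{\lambda_j}{\lambda_i}\,x_jy_i\ :\ i<j\,\Big\rangle,
\qquad f=x\cdot y=\sum_i x_iy_i .
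\end{equation}
Call a monomial \emph{standard} if no $x_iy_j$ with $i<j$ divides it,
that is, if it has the form
\begin{equation}\label{standard}
y_{i_1}\cdots y_{i_q}\,x_{i_{q+1}}\cdots x_{i_r},
\qquad i_1\le\dots\le i_r,\quad 0\le q\le r.
\end{equation}
Give $y_i$ the \emph{weight} $i$ and $x_i$ the weight $-i$, and let
weights add in products.

\begin{lemma}\label{basis}
The standard monomials form an $R$-basis of $A$. Any other monomial
equals, in $A$, an $R$-multiple of a standard monomial of the same
degree and smaller weight.
\end{lemma}

\begin{proof}
For $i<j$, replacing $x_iy_j$ by $(\lambda_j/\lambda_i)x_jy_i$ keeps the
degree and lowers the weight. There are finitely many monomials of each
degree, so the process stops at a standard one. This gives the second
assertion and shows that the standard monomials span.

The substitution $y_i\mapsto\lambda_itx_i$ defines a homomorphism
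$A\to R[x,t]$. It sends \eqref{standard} to a nonzero multiple of
$t^qx_{i_1}\cdots x_{i_r}$. These monomials are distinct and $R$ is a
domain, so the standard monomials are independent.
\end{proof}

\begin{lemma}\label{free}
The $R$-module $A/fA$ is free.
\end{lemma}

\begin{proof}
For a standard monomial $m$, let $i(m)$ be the largest $i$ such that
$y_i$ divides $m$, or $1$ if there is none. Then
\[
m^+=x_{i(m)}\,y_{i(m)}\,m
\]
is standard. A standard monomial is divisible by $x_jy_j$ for at most
one $j$. Hence, for standard $m$ and $m'$,
\begin{equation}\label{unique}
x_jy_j\,m=(m')^+\ \text{ as monomials}
\quad\Longrightarrow\quad j=i(m')\ \text{ and }\ m=m'.
\end{equation}
In particular $m\mapsto m^+$ is injective. So we may define an
$R$-linear map $\rho:A\to A$ by $\rho(m^+)=m$, and $\rho=0$ on the
standard monomials not of the form $m^+$. Note that $m^+$ and $m$ have
the same weight.

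For $m$ standard, consider the terms of
$\rho(fm)=\sum_j\rho(x_jy_jm)$. The term with $j=i(m)$ is $m$. If
$j\ne i(m)$ and $x_jy_jm$ is standard, the term vanishes by
\eqref{unique}. If $x_jy_jm$ is not standard, Lemma~\ref{basis} lowers
its weight. Therefore
\[
\rho(fm)=m+\big(\text{a combination of standard monomials of smaller
weight}\big),
\]
all of the same degree as $m$. Thus $h\mapsto\rho(fh)$ is unitriangular
on each graded piece of $A$, hence bijective. It follows that
$A=fA\oplus\ker\rho$, and $\ker\rho$ is free on the standard monomials
not of the form $m^+$.
\end{proof}

\section{Diagonal form over a local ring}

Write $I_r(a)$ for the ideal of $r\times r$ minors of a matrix $a$.

\begin{lemma}\label{smith}
Let $\cO$ be a local domain in which $2$ is a unit. Let $a$ be a
symmetric $N\times N$ matrix over $\cO$ such that
$I_1(a),\dots,I_N(a)$ are principal and nonzero. Then for some
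$g\in\mathrm{GL}_N(\cO)$ we have
\[
gag^t=\diag(\lambda_1,\dots,\lambda_N),\qquad
\lambda_1\mid\lambda_2\mid\dots\mid\lambda_N\ne0 .
\]
\end{lemma}

\begin{proof}
After dividing $a$ by a generator of $I_1(a)$, we may assume that some
entry $a_{ij}$ is a unit. Then one of $a_{ii}$, $a_{jj}$,
$a_{ii}+2a_{ij}+a_{jj}$ is a unit. Take $e_i$, $e_j$ or $e_i+e_j$
accordingly as the first basis vector, and complete the square. This
brings $a$ to the block form $(\lambda_1)\oplus b$, with $\lambda_1$ a
unit. A change of basis preserves the ideals of minors, so
\[
I_{r+1}(a)=I_r(b)+I_{r+1}(b)=I_r(b).
\]
Now apply induction on $N$ to $b$.
\end{proof}

\section{Proof of the theorem}

By definition, $\bS$ is the closure of the image of $\Snd$ in a product
of $n$ projective spaces under the map
\[
a\longmapsto\big(a,\ \wedge^2a,\ \dots,\ \wedge^na\big),
\]
where $\wedge^ra$ is the matrix of $r\times r$ minors. So $\bS$ is
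integral, and $\Snd$ is the open subset where the first component is
invertible.

Let $\cO$ be the local ring at any point $s\in\bS$. Represent the $r$th
component by a matrix $a_r$ over $\cO$ with a unit entry, and put
$a=a_1$. At the generic point we have $\wedge^ra=c_ra_r$ with
$c_r\ne0$. The unit entry shows that $c_r\in\cO$ and
$I_r(a)=\langle c_r\rangle$ for $r\le n$. Also
$I_{n+1}(a)=\langle\det a\rangle\ne0$. Hence Lemma~\ref{smith} applies.
Its conclusion involves finitely many elements of $\cO$, so it holds
over an affine neighbourhood $U=\Spec R$ of $s$. Make the change of
coordinates \eqref{change} over $U$, so that
$a=\diag(\lambda_1,\dots,\lambda_{n+1})$ with
$\lambda_i\mid\lambda_{i+1}$ in $R$.

Let $\bK_U\subset U\times\bF_{0,n-1}$ be the closed subscheme with
bihomogeneous coordinate ring $B=A/fA$, where $A$ and $f$ are as in
\eqref{ring}. The ring of its affine chart $x_iy_j\ne0$ is the part of
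bidegree $(0,0)$ of $B[1/x_iy_j]$. This is a direct summand of a
localization of $B$, so it is flat over $R$ by Lemma~\ref{free}. Since
$\pi$ is flat, the inverse image of $\bK_U$ in $U\times\bF$ is flat
over $U$ as well. It defines a morphism $\varphi_U:U\to\Hilb(\bF)$.

On $U\cap\Snd$ the $\lambda_i$ are units, and the binomials in
\eqref{ring} are unit multiples of the minors
$\lambda_ix_iy_j-\lambda_jx_jy_i$ in \eqref{gauss}. So there
$\bK_U=\Gamma_a$ as schemes, and $\varphi_U=\varphi_0$. Any two of the
$\varphi_U$ thus agree on a dense open subset of their common domain.
As $\bS$ is reduced and $\Hilb(\bF)$ is separated, they glue to the
required morphism $\varphi$.\qed

\section{Final remarks}

\begin{remarks}
(i) The characteristic was used only in Lemma~\ref{smith}.

(ii) The Hilbert polynomial comes out as a by-product. By
\eqref{standard} there are $\binom{p+q+n}{n}$ standard monomials of
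bidegree $(p,q)$. So for $p,q\ge1$ the corresponding piece of $B$ has
rank
\[
\binom{p+q+n}{n}-\binom{p+q-2+n}{n}.
\]
For $p=q$ this is the polynomial found in [V].
\end{remarks}

The schemes $\bK_U$ can also be described without diagonalizing. Let
$E=k^{n+1}$, regard $x$ as a vector of $E$ and $y$ as one of $E^*$, and
view the components of a complete quadric as maps
$a_r:\wedge^rE\to\wedge^rE^*$, each given up to a scalar.

\begin{proposition}
The $\bK_U$ are the restrictions of the closed subscheme of
$\bS\times\PP^n\times\PD^n$ defined by
\[
x\cdot y=0,\qquad y\wedge a_r(x\wedge\omega)=0
\quad(1\le r\le n,\ \ \omega\in\wedge^{r-1}E).
\]
\end{proposition}

\begin{proof}
These equations do not depend on a basis, so we may compute over $U$ in
the basis of \S4. The diagonal matrix
$\wedge^ra/(\lambda_1\cdots\lambda_r)$ has entries in $R$, one of them
equal to $1$, so it represents $a_r$. Let $\omega=e_I$ with $|I|=r-1$,
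and put $\lambda_I=\prod_{l\in I}\lambda_l$. The nonzero coordinates of
$y\wedge a_r(x\wedge\omega)$ are
\[
\pm\,\frac{\lambda_I\lambda_i}{\lambda_1\cdots\lambda_r}
\Big(x_iy_j-\frac{\lambda_j}{\lambda_i}\,x_jy_i\Big),
\qquad i<j,\quad i,j\notin I .
\]
The first factor lies in $R$, and it equals $1$ for $r=i$ and
$I=\{1,\dots,i-1\}$. Hence these coordinates generate the ideal in
\eqref{ring}.
\end{proof}

\section*{References}

\begin{itemize}
\item[{[B]}] M. Brion, \emph{Group completions via Hilbert schemes},
J. Algebraic Geom. \textbf{12} (2003), 605--626; arXiv:math/0010215.

\item[{[CS]}] D. Cartwright and B. Sturmfels, \emph{The Hilbert scheme
of the diagonal in a product of projective spaces}, Int. Math. Res.
Not. (2010), 1741--1771; arXiv:0901.0212.

\item[{[K]}] S. L. Kleiman with A. Thorup, \emph{Intersection theory
and enumerative geometry: a decade in review}, in Algebraic Geometry,
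Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, part 2 (1987),
321--370.

\item[{[L]}] D. Laksov, \emph{Completed quadrics and linear maps},
ibid., 371--387.

\item[{[T]}] M. Thaddeus, \emph{Complete collineations revisited},
Math. Ann. \textbf{315} (1999), 469--495; arXiv:math/9808114.

\item[{[TK]}] A. Thorup and S. L. Kleiman, \emph{Complete bilinear
forms}, in Algebraic Geometry, Sundance 1986, Lecture Notes in Math.
\textbf{1311} (1988), 253--320.

\item[{[V]}] I. Vainsencher, \emph{Flatness of families induced by
hypersurfaces on flag varieties}, arXiv:alg-geom/9602002 (1996).
\end{itemize}

\end{document}
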